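\documentclass[reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\e{\epsilon}

\begin{document}
\title{Loose Hamilton cycles in dense regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as and H\"aggkvist conjectured that a $D$-regular graph on $n$ vertices is Hamiltonian once its connectivity is about $n/D$. For graphs this fails badly. We show that in every uniformity $k\ge 3$ the dense case is true up to a constant factor: for large $n$ divisible by $k-1$, a $D$-regular $k$-uniform hypergraph with $D=\Omega(n^{k-1})$ and connectivity at least $C_k n/D^{1/(k-1)}$ has a loose Hamilton cycle. It follows that dense connected vertex-transitive hypergraphs have loose Hamilton cycles. We also prove that degree greater than $\binom{n/2-1}{2}$ forces a loose Hamilton cycle in a regular 3-uniform hypergraph of large even order. This bound is sharp.
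\end{abstract}

\maketitle

\section{Introduction}
Regular graphs often have Hamilton cycles at degrees well below the bound in Dirac's theorem. Two classical problems ask how far this goes: the problem of Bollob\'as and H\"aggkvist on highly connected regular graphs, and that of Lov\'asz on vertex-transitive graphs. We study both for loose cycles in dense hypergraphs.

A \emph{$k$-graph} is a hypergraph all of whose edges have $k$ vertices. A \emph{loose cycle} is a $k$-graph with at least three edges whose vertices can be placed around a circle so that the edges are intervals, successive edges have one common vertex, and other pairs of edges are disjoint. A \emph{loose Hamilton cycle} of $H$ is a loose cycle in $H$ through all $n$ vertices. It can exist only if $k-1$ divides $n$.

The \emph{degree} of a vertex is the number of edges containing it, and $\delta_1(H)$ is the smallest degree in $H$. We call $H$ \emph{$D$-regular} if every degree equals $D$. Let $H-W$ be obtained by deleting the vertex set $W$ and all edges that meet it. A $k$-graph with more than $t$ vertices is \emph{$t$-connected} if $H-W$ is connected whenever $|W|<t$.

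\subsection{Hamilton cycles and regularity}
Conditions on the degrees of $(k-1)$-sets that force loose Hamilton cycles were found by K\"uhn and Osthus \cite{KO} for $k=3$, and by H\`an and Schacht \cite{HS} and Keevash, K\"uhn, Mycroft and Osthus \cite{KKMO} for all $k$. For vertex degrees in 3-graphs, Bu\ss, H\`an and Schacht \cite{BHS} showed that the threshold is $(\frac7{16}+o(1))\binom n2$, and Han and Zhao \cite{HZ} determined it exactly. The extremal 3-graphs have a set of about $3n/4$ vertices spanning almost no edges, and they are far from regular. Lenz, Mubayi and Mycroft \cite{LMM} proved that $\delta_1(H)=\Omega(n^{k-1})$ is enough if $H$ is weakly quasirandom.

For graphs, Bollob\'as \cite{Bol} and H\"aggkvist (see \cite{Jac}) conjectured that every $t$-connected $D$-regular graph with $D\ge n/(t+1)$ is Hamiltonian. Jackson \cite{Jac} proved the case $t=2$, and K\"uhn, Lo, Osthus and Staden \cite{KLOS2} proved the case $t=3$ for large $n$. The conjecture is false for all $t\ge4$. Indeed, constructions of Jung and of Jackson, Li and Zhu give non-Hamiltonian regular graphs of degree about $n/4$ whose connectivity is linear in $n$ (see \cite{KLOS1}).

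A $D$-regular $k$-graph can have $\Theta(n/D^{1/(k-1)})$ components, so this quantity takes the place of $n/D$. We know of no earlier statement or treatment of the resulting hypergraph problem. Our main result solves it for dense $k$-graphs, up to a constant factor, and the answer is the opposite of that for graphs. We can also relax regularity. Call a $k$-graph on $n$ vertices \emph{$\e$-balanced} if any two of its degrees differ by at most $\e n^{k-1}$, or if its independence number is at most $\e n$.

\begin{theorem}[Main Result]\label{thm:main}
For every $k\ge3$ there is a constant $C_k$ such that for every $\delta>0$ there are $\e>0$ and $n_0$ with the following property. Let $n\ge n_0$ be divisible by $k-1$, and let $H$ be a $t$-connected $k$-graph on $n$ vertices with
\[
D:=\delta_1(H)\ge\delta n^{k-1}\qquad\text{and}\qquad t\ge \frac{C_k\,n}{D^{1/(k-1)}}.
\]
If $H$ is regular, or more generally $\e$-balanced, then $H$ has a loose Hamilton cycle.
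\end{theorem}

The $k$-graphs in \cite{LMM} are highly connected and have small independence number, so Theorem~\ref{thm:main} contains the result of \cite{LMM} quoted above. The bound on $t$ is optimal apart from the value of $C_k$.

\begin{proposition}\label{prop:ex}
Let $k\ge3$ and $t\ge1$. For infinitely many $n$ divisible by $k-1$, there is a $t$-connected $D$-regular $k$-graph on $n$ vertices with $t\ge n/(2k^3D^{1/(k-1)})$ and no loose Hamilton cycle.
\end{proposition}

\begin{proof}
Put $h=(k-1)t$ and $r=2kh$. Let $N-1$ be a large multiple of $r\,k!$, so that $rk$ divides $D=\binom{N-1}{k-1}$. Start with $r$ disjoint complete $k$-graphs on $N$ vertices, called \emph{parts}, and a set $Z$ of $h$ isolated vertices. For each part and each $z\in Z$, do the following $D/(rk)$ times. Arrange $k(k-1)$ vertices of the part in a $(k-1)\times k$ array, delete the edges formed by the rows, and add the edges formed by $z$ and a column.

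Fewer than $D/(2k)$ edges are ever deleted from a part, and at most $D/r$ of its $(k-1)$-sets are used with a given $z$. So at each step, with probability at least $1-k/r-o(1)$, a random array has all its rows present and all its columns unused with $z$. We always choose such an array. The result is $D$-regular, its order $n=rN+h$ is divisible by $k-1$, and $n/D^{1/(k-1)}\le 2k^3t$.

Delete fewer than $t$ vertices. Every part stays connected, because each of its cuts originally had at least $\binom{N-t-1}{k-1}>D/2$ edges. Some vertex of $Z$ survives, and each survivor still sends an edge to every part. Hence the $k$-graph is $t$-connected. Finally, no edge meets two parts. So $Z$ would cut a loose Hamilton cycle into at most $h$ intervals, each inside one part, which is impossible as $r>h$.
\end{proof}

Lov\'asz asked whether every connected vertex-transitive graph has a Hamilton path. Christofides, Hladk\'y and M\'ath\'e \cite{CHM} showed that the large dense ones have Hamilton cycles. We obtain the same conclusion in every uniformity.

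\begin{theorem}\label{thm:vt}
Let $k\ge3$ and $\delta>0$, and let $n$ be a sufficiently large multiple of $k-1$. Every connected vertex-transitive $k$-graph on $n$ vertices of degree at least $\delta n^{k-1}$ has a loose Hamilton cycle.
\end{theorem}

With no assumption on connectivity, regularity lowers the threshold for 3-graphs from about $\frac7{16}\binom n2$ to about $\frac14\binom n2$.

\begin{theorem}\label{thm:reg}
For every $k\ge3$ there is $C'_k$ such that the following holds for all large $n$ divisible by $k-1$. A $D$-regular $k$-graph on $n$ vertices has a loose Hamilton cycle if
\begin{enumerate}[{\rm (i)}]
\item $D\ge\binom{n/2-1}{k-1}+C'_kn^{k-3}$, or
\item $k=3$ and $D>\binom{n/2-1}{2}$.
\end{enumerate}
\end{theorem}

For even $n$, two disjoint complete $k$-graphs of order $n/2$ have degree $\binom{n/2-1}{k-1}$. Thus (ii) is best possible, and the first two terms in (i) cannot be improved.

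We prove Theorem~\ref{thm:main} by reducing it to $k$-graphs without sparse cuts.

\begin{definition}
A $k$-graph $G$ on $N$ vertices is a \emph{$\nu$-expander} if, for every set $S$ of at most $N/2$ vertices, at least $\nu|S|N^{k-1}$ edges meet both $S$ and its complement.
\end{definition}

\begin{theorem}[Expander Case]\label{thm:exp}
Let $k\ge3$ and $1/N\ll\rho\ll\nu$, with $N\equiv1\pmod{k-1}$. In a $\rho$-balanced $\nu$-expander on $N$ vertices, any two distinct vertices are the ends of a spanning loose path.
\end{theorem}

Here is an outline of the proofs. Theorem~\ref{thm:exp} uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Our absorbers chain local exchanges, as in Lo and Markstr\"om \cite{LM}, and they are arranged on a template of Montgomery \cite{Mon}, as in Nenadov and Pehova \cite{NP}. The almost spanning paths come from a tiling and weak regularity, following \cite{HS,BHS,HZ}. We tile fractionally by edges with vertex weights $(1,1,2,\dots,2)$. For $k=3$ this is a fractional form of the tile with four vertices and two edges used in \cite{KO,HZ}. When $k\ge3$, the all-ones vector lies in the interior of the cone spanned by the permutations of this weight vector, so a flow can correct small differences between degrees. For graphs there is no such room.

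A general $H$ splits into boundedly many expanders and a few exceptional vertices, as in the graph arguments of \cite{CHM,KLOS1}. A Hamilton cycle must then satisfy one congruence modulo $2k-2$ in each expander, and only boundedly many disjoint edges between expanders may be available. The cycle can traverse such an edge in more than one way, again because $k\ge3$. We encode these choices as orientations and solve all the congruences at once with Thomassen's theorem on modular orientations \cite{Tho}. This keeps the required connectivity linear in the number of expanders.

Theorem~\ref{thm:exp} is proved in Section~\ref{sec:exp}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorems~\ref{thm:vt} and~\ref{thm:reg} in Section~\ref{sec:app}. Section~\ref{sec:CR} lists what remains open.

\subsection{Notation}
A \emph{loose path} is a sequence of one or more edges in which successive edges have exactly one common vertex, called a \emph{joint}, and other pairs of edges are disjoint. It comes with two distinct specified \emph{ends}, which are not joints, one in the first edge and one in the last. The other vertices form its \emph{interior}. The order of a loose path is $1$ modulo $k-1$.

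We write $\deg(xy)$ for the number of edges containing $x$ and $y$, and $\alpha(G)$ for the largest size of a vertex set containing no edge of $G$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$ and $k$. We use the theorem of Erd\H os \cite{Erd} in its supersaturated form \cite{ES}: if $F$ is a fixed complete $k$-partite $k$-graph, then $\Omega(N^k)$ edges on $N$ vertices contain $\Omega(N^{|V(F)|})$ copies of $F$.

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

\subsection{Auxiliary lemmas and proof of Theorem \ref{thm:exp}}
Our first observation is immediate from the definition of an expander.

\begin{fact}\label{fact:del}
Let $G$ be a $\nu$-expander on $N$ vertices. If each vertex of a subhypergraph $G'$ has lost at most $\nu N^{k-1}/2$ of its edges, then $G'$ is a $\nu/2$-expander. In particular, this applies to $G-W$ when $|W|\le\nu N/2$.
\end{fact}

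\begin{lemma}[Connecting Lemma]\label{lem:con}
Let $1/N\ll\nu$, let $G$ be a $\nu$-expander on $N$ vertices, and let $|W|\le\nu N/2$. Any two distinct vertices $x,y$ are the ends of a loose path with at most $6/\nu$ edges whose interior avoids $W$.
\end{lemma}

\begin{proof}
The $k$-graph $G'=G-(W\setminus\{x,y\})$ is a $\nu/2$-expander, on $N'$ vertices say. Let $\Gamma$ be the graph of pairs lying in at least $\nu N'^{k-2}/8$ edges of $G'$. Suppose that $1\le|S|\le N'/2$ and that $S$ has $q$ neighbours outside $S$ in $\Gamma$. Then
\[
\tfrac\nu2|S|N'^{k-1}\le |S|\,qN'^{k-2}+\tfrac\nu8|S|N'^{k-1},
\]
so $q\ge3\nu N'/8$. Hence every ball of radius $\lceil2/\nu\rceil$ in $\Gamma$ has more than $N'/2$ vertices, and $\Gamma$ has an $x$--$y$ path of length at most $6/\nu$. Extend its pairs greedily to edges of $G'$, using new vertices each time. This is possible because each earlier vertex rules out at most $N'^{k-3}$ edges.
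\end{proof}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Let $1/N\ll\beta\ll\gamma\ll\nu$, let $G$ be a $\nu$-expander on $N$ vertices, and let $x_0,y_0\in V(G)$. There are a set $A\subseteq V(G)\setminus\{x_0,y_0\}$ with $|A|\le\gamma N$, distinct $a,a'\in A$, and $R\subseteq A\setminus\{a,a'\}$ such that the following hold.
\begin{enumerate}[{\rm (i)}]
\item If $|W|\le\beta N$, then any two distinct vertices of $G$ are the ends of a loose path with at most $6/\nu$ edges and interior in $R\setminus W$.
\item If $X\subseteq R$, $|X|\le\beta N$ and $|A\setminus X|\equiv1\pmod{k-1}$, then $A\setminus X$ is the vertex set of a loose path with ends $a,a'$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Path-tiling Lemma]\label{lem:til}
Let $1/N\ll\rho\ll\beta,\nu$, and let $G$ be a $\nu$-expander on $N$ vertices. Suppose that the degrees of $G$ differ by at most $\nu N^{k-1}/(2k^2)$, or that $\alpha(G)\le\rho N$. Then $V(G)$ can be partitioned into at most $\beta N$ pieces, each a loose path or a single vertex.
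\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $G$ be the expander and $x_0,y_0$ the two vertices. Choose $\rho\ll\beta\ll\gamma\ll\nu$ and apply Lemma~\ref{lem:abs}. By Fact~\ref{fact:del}, $G'=G-(A\cup\{x_0,y_0\})$ is a $\nu/2$-expander. Either its degrees differ by at most $2\gamma N^{k-1}$, or $\alpha(G')\le\rho N$. So Lemma~\ref{lem:til} partitions $V(G')$ into at most $\beta\nu N/(12k)$ pieces.

Use (i) repeatedly to string $x_0$, all these pieces and $a$ into one loose path, and then to join $a'$ to $y_0$ by a disjoint loose path. The set $X$ of vertices of $R$ used in this way has size at most $\beta N$. The two paths cover $V(G)\setminus(A\setminus X)$ together with $a$ and $a'$, and each has order $1$ modulo $k-1$. Thus $|A\setminus X|\equiv N\equiv1$, and (ii) supplies the missing segment from $a$ to $a'$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:abs}}
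We need the following template.

\begin{lemma}[Montgomery \cite{Mon}]\label{lem:tem}
For every large integer $q$ there is a bipartite graph of maximum degree at most $100$ with classes $I$ and $Y\dot\cup Z$, where $|I|=3q$ and $|Y|=|Z|=2q$, such that $I$ and $Y\cup Z'$ are joined by a perfect matching for every $q$-subset $Z'$ of $Z$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:abs}]
Choose $\beta\ll p\ll\eta\ll\sigma\ll\gamma$. Let $\K$ be the complete $k$-partite $k$-graph with classes of size $100$. Call an edge $e$ \emph{rich} if, for every set $W$ of at most $\eta N$ vertices, $e$ is an edge of a copy of $\K$ that avoids $W\setminus e$.

Fewer than $\sigma N^k$ edges fail to be rich. Otherwise, by supersaturation, one of these edges would lie in at least $cN^{99k}$ copies of $\K$, where $c=c(k,\sigma)>0$. A set of $\eta N$ other vertices meets only $O_k(\eta N^{99k})$ of these copies, a contradiction.

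Let $U$ consist of the vertices other than $x_0,y_0$ that lie in at most $\sqrt\sigma N^{k-1}$ non-rich edges. Then $|V(G)\setminus U|\le k\sqrt\sigma N+2$. By Fact~\ref{fact:del}, the rich edges inside $U$ form a $\nu/2$-expander $G^*$ on $U$.

By Lemma~\ref{lem:con}, any two vertices of $G$ are joined by at least $\nu^2N/(30k)$ loose paths with at most $6/\nu$ edges whose interiors are disjoint subsets of $U$. Put each vertex of $U$ into $R$ independently with probability $p$. Each of these interiors lies in $R$ with probability at least $p^{6k/\nu}$. By the Chernoff bound, we can fix $R$ so that $pN/2\le|R|\le2pN$ and, for every pair, more than $\beta N$ of the interiors lie in $R$. This gives (i).

A \emph{gadget} is a vertex set $F$ with a list of disjoint \emph{terminal pairs} in $F$ and a list of \emph{options}. An option is a set $O$ disjoint from $F$ such that $F\cup O$ can be partitioned into loose paths, one joining each terminal pair.

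\begin{claim}\label{clm:gad}
Let $|W|\le\eta N/2$. There are gadgets that avoid $W$, have size bounded in terms of $k$ and $\nu$, and have the following options:
\begin{enumerate}[{\rm (a)}]
\item $\{x\}$ and $\{y\}$, for any given distinct $x,y\in U$;
\item $\{y_1\},\dots,\{y_d\}$, for any given distinct $y_1,\dots,y_d\in U$ with $1\le d\le100$;
\item $\emptyset$ and $O$, for some $(k-1)$-set $O\subseteq U\setminus W$.
\end{enumerate}
\end{claim}

\begin{proof}
All new vertices below are chosen outside $W$ and distinct from the boundedly many vertices already named.

(a) Consider a rich edge $\{u_1,\dots,u_k\}$. In a copy of $\K$ containing it, pick a second vertex $u_i'$ in the class of each $u_i$. The set $\{u_3,\dots,u_k,u'_1,\dots,u'_k\}$ with terminal pair $u_k,u'_k$ has options $\{u_1\}$ and $\{u_2\}$. Indeed, the edge $\{u'_1,\dots,u'_k\}$ forms a loose path with each of
\[
\{u_1,u'_2,u_3,\dots,u_k\}\qquad\text{and}\qquad\{u'_1,u_2,u_3,\dots,u_k\}.
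\]
Now take a loose path in $G^*$ from $v_0=x$ to $v_l=y$ with joints $v_1,\dots,v_{l-1}$, where $l\le12/\nu$. On its $j$th edge build the gadget just described, with options $\{v_{j-1}\}$ and $\{v_j\}$. Let $F$ be the union of these gadgets and the joints. For option $\{x\}$, the $j$th gadget takes $v_{j-1}$ for all $j$. For option $\{y\}$, it takes $v_j$.

(b) Take a new copy of $\K$ in $G^*$. Pick $z_1,\dots,z_d$ in its first class, and $u_j$ in its $j$th class for $2\le j\le k$. For each $i$, build a gadget $F_i$ with options $\{y_i\},\{z_i\}$ as in (a). Let $F$ consist of all $F_i$, $z_i$ and $u_j$, with the extra terminal pair $u_2,u_3$. For option $\{y_i\}$ we use the edge $\{z_i,u_2,\dots,u_k\}$, let $F_i$ take $y_i$, and let every other $F_j$ take $z_j$.

(c) In a new copy of $\K$ in $G^*$, let $F$ have $(1,2,2,\dots,2)$ vertices in the respective classes, and let its two vertices in the third class be the terminals. Then $F$ is spanned by a path with two edges whose joint lies in the first class. Let $O$ have one further vertex in each class except the second. Then $F\cup O$ has class sizes $(2,2,3,\dots,3)$, and it is spanned by a path with three edges whose joints lie in the first two classes.
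\end{proof}

Put $q=|R|$ and $s=\lceil\beta N\rceil$. We now choose objects greedily, avoiding $R$, $x_0$, $y_0$ and all earlier choices. They use $O_{k,\nu}(pN)<\eta N/2$ vertices in total.

First take $s$ gadgets as in (c), with nonempty options $O_1,\dots,O_s$, and let $\hat R=R\cup O_1\cup\dots\cup O_s$. Then $|\hat R|=q+s(k-1)\le2q$. In the template of Lemma~\ref{lem:tem}, identify $\hat R$ with a subset of $Z$, delete the rest of $Z$, and identify $Y$ with a set of new vertices of $U$. Each $i\in I$ has between $1$ and $100$ remaining neighbours. Take a gadget as in (b) whose options are these neighbours. Finally, list all terminal pairs of all the gadgets as $(a_1,b_1),\dots,(a_l,b_l)$, and use Lemma~\ref{lem:con} to join $b_j$ to $a_{j+1}$ for every $j<l$. Let $A$ consist of $\hat R$, $Y$, the gadgets and the joining paths, and put $a=a_1$ and $a'=b_l$.

Let $X\subseteq R$ have size $j(k-1)$, where $0\le j\le s$. Let exactly $s-j$ of the gadgets of type (c) take their nonempty options. This leaves exactly $q$ vertices of $\hat R\setminus X$. The template assigns these vertices and $Y$ bijectively to the gadgets of type (b). Thus $A\setminus X$ is spanned by a loose path from $a$ to $a'$. The case $X=\emptyset$ shows that $|A|\equiv1\pmod{k-1}$. So every set $X$ in (ii) has the form just considered.
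\end{proof}

\subsection{Proof of Lemma \ref{lem:til}}
A $k$-tuple of disjoint sets $(X_1,\dots,X_k)$ is \emph{$\e$-regular} if its edge density changes by at most $\e$ whenever each $X_i$ is replaced by a subset of size at least $\e|X_i|$. The weak regularity lemma (see \cite{HS}) says that for every $\e>0$ there is $M_0$ with the following property. After at most $\e N$ vertices are set aside, every large $k$-graph on $N$ vertices can be partitioned into $M$ equal \emph{clusters}, where $1/\e\le M\le M_0$, so that all but at most $\e\binom Mk$ of the $k$-tuples of clusters are $\e$-regular.

\begin{proof}[Proof of Lemma \ref{lem:til}]
Suppose first that $\alpha:=\alpha(G)\le\rho N$. Put $c_0=1$ and $c_{j+1}=c_j+2^jk$. We claim that any $c_j(\alpha+1)$ vertices contain a loose path with $2^j$ edges. This is clear for $j=0$. If it holds for $j$, then any $c_{j+1}(\alpha+1)$ vertices contain $\alpha+1$ disjoint such paths. Pick one end of each. These ends contain an edge, and this edge joins two of the paths into one with more than $2^{j+1}$ edges. This proves the claim. Now fix $j$ with $2^j\ge2/\beta$ and remove such paths greedily. We get at most $\beta N/2$ paths and at most $c_j(\alpha+1)\le\beta N/2$ remaining vertices.

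Suppose next that the degrees differ by at most $\nu N^{k-1}/(2k^2)$. Let $d\ge\nu N^{k-1}$ be the average degree, and put $b(x)=d-\deg(x)$. Give each pair $xy$ capacity $\deg(xy)/(2k^2)$. The numbers $b(x)$ sum to zero. For $|S|\le N/2$, the capacity between $S$ and its complement is at least
\[
\frac{\nu|S|N^{k-1}}{2k^2}\ge\Big|\sum_{x\in S}b(x)\Big|.
\]
By the max-flow min-cut theorem, there is a function $f$ with $f(x,y)=-f(y,x)$, $|f(x,y)|\le\deg(xy)/(2k^2)$ and $\sum_yf(x,y)=b(x)$. For an edge $e$ and $x\in e$, put
\[
g_e(x)=\sum_{y\in e\setminus\{x\}}\frac{f(x,y)}{\deg(xy)},\qquad h_e(x)=\frac2k-\frac{2k-2}{k}\,g_e(x).
\]
Then $\sum_{x\in e}g_e(x)=0$, $\sum_{e\ni x}g_e(x)=b(x)$ and $|g_e(x)|\le1/(2k)$. Since $k\ge3$, the vector $h_e$ has entries in $[0,1]$, and they sum to $2$. So $h_e$ is a convex combination of the indicator vectors $\mathbf 1_\pi$ of pairs $\pi\subseteq e$. Multiply the coefficients of this combination by $k/((2k-2)d)$ to obtain weights $\omega(e,\pi)\ge0$. For every vertex $x$,
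\begin{equation}\label{eq:load}
\sum_{e\ni x}\sum_{\pi\subseteq e}\omega(e,\pi)\big(2-\mathbf 1_\pi(x)\big)=\frac1d\sum_{e\ni x}\big(1+g_e(x)\big)=1.
\end{equation}
In particular, the total weight is $N/(2k-2)$.

Choose $1/N\ll\e,1/L\ll\beta,\nu$ with $L\in\mathbb N$, and apply the weak regularity lemma. Call a $k$-tuple of clusters \emph{good} if it is $\e$-regular with density at least $2\e$. All but at most $5\e N^k$ edges run across good tuples. For a good tuple $T$ and a pair $Q$ of its clusters, let $w(T,Q)$ be the sum of $\omega(e,\pi)$ over the edges $e$ across $T$, where $\pi$ is the part of $e$ in $Q$.

For each $(T,Q)$, choose $\lfloor(1-\e)w(T,Q)/L\rfloor$ complete $k$-partite subhypergraphs with $L$ vertices in each cluster of $Q$ and $2L$ vertices in each other cluster of $T$. We can choose all of these disjointly. Indeed, by \eqref{eq:load} at least an $\e$-fraction of every cluster is always unused. The unused parts of a good tuple therefore have density at least $\e$, and the theorem of Erd\H os applies. The number of uncovered vertices is at most
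\[
\e N+5\e N^k\cdot\frac kd+O(1)\le\frac{\beta N}2.
\]
Each chosen subhypergraph is spanned by a loose cycle with $2L$ edges whose joints alternate between the two small classes. So it splits into one loose path and $k-2$ single vertices. This adds at most $N/(2L)\le\beta N/2$ pieces.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Put $J=\lfloor4/\delta\rfloor$ and choose
\[
1/n\ll\e\ll\rho_1\ll\rho_2\ll\dots\ll\rho_{J+1}\ll\delta.
\]
Let $H$ be an $\e$-balanced $k$-graph on $n$ vertices, where $k-1$ divides $n$ and $D=\delta_1(H)\ge\delta n^{k-1}$. Connectivity is not used until Section~\ref{sec:build}.

\subsection{Classifying vertices}

\begin{claim}\label{clm:part}
There are $r\in[J]$ and a partition $V_0,V_1,\dots,V_r$ of $V(H)$ such that, with $\rho=(k+1)\sqrt{\rho_r}$ and $\nu=\rho_{r+1}/2$, we have $|V_0|\le\rho n$ and, for each $i\in[r]$,
\begin{enumerate}[{\rm (i)}]
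\item $|V_i|\ge\delta n/5$, and each vertex of $V_i$ lies in at most $\rho n^{k-1}$ edges not contained in $V_i$;
\item $H[V_i]$ is a $\nu$-expander.
\end{enumerate}
\end{claim}

\begin{proof}
Let $r$ be the largest integer for which $V(H)$ has a partition into sets $U_1,\dots,U_r$ of size at least $\delta n/4$ with at most $\rho_rn^k$ edges meeting two of the sets. The trivial partition shows that $r$ exists. Let $V_0$ consist of the vertices in more than $\sqrt{\rho_r}\,n^{k-1}$ such edges, and put $V_i=U_i\setminus V_0$. Then $|V_0|\le k\sqrt{\rho_r}\,n$, and (i) follows.

Let $S\subseteq V_i$ with $|S|\le|V_i|/2$. If $|S|\le\delta n/4$, then each vertex of $S$ lies in at least $(\delta-\rho-\delta/4)n^{k-1}$ edges of $H[V_i]$ that contain no other vertex of $S$. If $|S|>\delta n/4$, then we may split $U_i$ into $S$ and $U_i\setminus S$. By the maximality of $r$, at least $(\rho_{r+1}-\rho_r-\rho)n^k\ge\nu n^k$ edges of $H[V_i]$ meet both $S$ and $V_i\setminus S$. In both cases the bound required for (ii) holds.
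\end{proof}

Note that $\rho\ll\nu$. By (i) we have $|V_i|^{k-1}\ge D/2$, and so
\begin{equation}\label{eq:r}
r\le 2n/D^{1/(k-1)}.
\end{equation}

For a vertex $x$, consider the edges $e\ni x$ with $(e\setminus\{x\})\cap V_0=\emptyset$. Each determines a multiset of $k-1$ elements of $[r]$, which records the parts containing the vertices of $e\setminus\{x\}$. Fix a most frequent multiset and call it the \emph{type} of $x$. The edges giving this multiset are the \emph{arms} at $x$. A vertex of $V_i$ has type $\{i,\dots,i\}$. Every vertex has at least $\delta n^{k-1}/(2J^{k-1})$ arms. So we can always choose an arm at $x$ that avoids $4k\rho n$ given other vertices, and we do so below without comment.

\subsection{Completing a Hamilton cycle}
A loose path is \emph{admissible} if its ends lie outside $V_0$. Its \emph{charge} is the vector $c(P)\in\mathbb Z_{2k-2}^r$ given by
\[
c_i(P)=(\text{number of ends of $P$ in $V_i$})-2|V(P)\cap V_i|.
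\]
A \emph{frame} is a family $\F$ of disjoint admissible paths that covers $V_0$ and has at most $3k\rho n$ vertices. It defines a multigraph on $[r]$, with an edge $ij$ for each path with ends in $V_i$ and $V_j$. We call $\F$ \emph{connected} if this multigraph is connected. The \emph{defect} of $\F$ is
\[
\phi(\F)=\big(2|V_1|,\dots,2|V_r|\big)+\sum_{P\in\F}c(P)\in\mathbb Z_{2k-2}^r.
\]
Since $\F$ covers $V_0$,
\begin{equation}\label{eq:sum}
\sum_{i}\phi_i(\F)\equiv2n-2\sum_{P\in\F}(|V(P)|-1)\equiv0\pmod{2k-2}.
\end{equation}

\begin{claim}\label{clm:frame}
If there is a connected frame of defect zero, then $H$ has a loose Hamilton cycle.
\end{claim}

\begin{proof}
If the frame is empty, add an edge of $H[V_1]$, which has charge zero. Let the frame have $a_i$ ends and $b_i$ vertices in $V_i$. Then $a_i$ is positive and even, and
\begin{equation}\label{eq:div}
|V_i|-b_i+a_i/2\equiv0\pmod{k-1}.
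\end{equation}
An Euler tour of the multigraph arranges the paths cyclically and splits the ends in $V_i$ into $a_i/2$ pairs of consecutive ends. It suffices to join these pairs by disjoint loose paths whose interiors partition the uncovered vertices of $V_i$.

Join all pairs but one by Lemma~\ref{lem:con}, avoiding the frame and the earlier paths. Delete from $V_i$ these paths and all vertices of the frame except the last pair. Fewer than $\sqrt\rho\,n$ vertices are involved, so what remains is a $\rho^{1/3}$-balanced $\nu/2$-expander. By \eqref{eq:div}, its order is congruent to
\[
|V_i|-(b_i-a_i)-(a_i/2-1)\equiv1\pmod{k-1}.
\]
Theorem~\ref{thm:exp} gives a spanning path between the last pair.
\end{proof}

Each vertex of $V_0$ is the joint of an admissible path made of two arms. Hence any bounded family of short disjoint admissible paths extends greedily to a frame. If $r=1$, then \eqref{eq:sum} and Claim~\ref{clm:frame} already give a loose Hamilton cycle.

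\subsection{Building a frame}\label{sec:build}
We use the following result.

\begin{theorem}[Thomassen \cite{Tho}]\label{thm:tho}
Let $m\ge3$, let $M$ be a loopless $(2m^2+m)$-edge-connected multigraph, and let $d_v$, $v\in V(M)$, be integers whose sum is congruent to $|E(M)|$ modulo $m$. Then $M$ has an orientation in which each vertex $v$ has outdegree $d_v$ modulo $m$.
\end{theorem}

Put $\kappa=2(2k-2)^2+(2k-2)$ and $C_k=2k(4\kappa+3)$. From now until the end of this section, $H$ has the connectivity assumed in Theorem~\ref{thm:main}. By \eqref{eq:r}, it is $(4\kappa+3)kr$-connected.

A \emph{switch} is a pair $(P,P')$ of admissible paths that contain the same vertices of $V_0$ and have at most $4k$ vertices in their union. Its \emph{difference} is $c(P')-c(P)$. For a partition $\Pi$ of $[r]$, let $\Lambda_\Pi$ be the subgroup of vectors in $\mathbb Z_{2k-2}^r$ whose coordinates sum to zero on every class of $\Pi$. Let $\mathbf u_1,\dots,\mathbf u_r$ be the unit vectors.

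\begin{claim}\label{clm:sw}
Let $\Pi$ have at least two classes, and let $|W|<(4\kappa+3)kr$. There are $i,j$ in different classes of $\Pi$ such that $H-W$ contains
\begin{enumerate}[{\rm (a)}]
\item an admissible path on at most $3k$ vertices with ends in $V_i$ and $V_j$;
\item a switch whose difference lies in $\mathbf u_j-\mathbf u_i+\Lambda_\Pi$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that the type of some $x\notin W$ contains $i$ and $j$ from different classes. Take two arms at $x$ that share only $x$. Choosing one end in $V_i$ and the other in $V_j$ gives (a). For (b), fix the end in the first arm, and let the end in the second arm lie in $V_i$ for $P$ and in $V_j$ for $P'$.

Otherwise the type of each vertex outside $W$ lies within one class, and we assign the vertex to that class. Every class receives a vertex, and $H-W$ is connected. So some edge $e$ of $H-W$ has vertices $x,x'$ assigned to different classes. Let $u$ be a third vertex of $e$. Choose disjoint arms $f,g,g'$ at $u,x,x'$, respectively, each avoiding $W$ and the rest of $e$. Pick a vertex of $g\setminus\{x\}$, in $V_i$ say, and a vertex of $g'\setminus\{x'\}$, in $V_j$ say, to serve as ends. The path $g,e,g'$ gives (a).

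For (b), let $P$ be $f,e,g$ and let $P'$ be $f,e,g'$, with the same end in $f$. Both paths meet $V_0$ in $e\cap V_0$. The $k-1$ vertices of $g\setminus\{x\}$ belong to parts from a single class. So their contribution to $c(P)$ has sum $-2(k-1)$ on that class and lies in $\Lambda_\Pi$. The same holds for $g'$. Modulo $\Lambda_\Pi$, only the change of end remains.
\end{proof}

Apply Claim~\ref{clm:sw}(a) $r-1$ times, each time letting $\Pi$ be the partition into the components formed so far. We obtain a family $\F_0$ of disjoint admissible paths, on fewer than $3kr$ vertices, whose ends define a spanning tree on $[r]$.

\begin{claim}\label{clm:all}
There is a family of at most $\kappa(r-1)$ switches, disjoint from each other and from $\F_0$, such that every vector in $\mathbb Z_{2k-2}^r$ with coordinate sum zero is the sum of the differences of a subfamily.
\end{claim}

\begin{proof}
Call $\Pi$ \emph{adjustable} if there is a family $\mathcal S$ of at most $\kappa(r-|\Pi|)$ disjoint switches avoiding $\F_0$ such that every vector of $\Lambda_\Pi$ is the sum of the differences of a subfamily. The partition into singletons is adjustable. Take an adjustable $\Pi$ with $s=|\Pi|$ minimal, and suppose that $s\ge2$.

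By Claim~\ref{clm:sw}(b), we can greedily choose $\kappa(s-1)$ further disjoint switches. There is room for them, since fewer than $3kr+4k\kappa r$ vertices are ever used. Regard a new switch with difference in $\mathbf u_j-\mathbf u_i+\Lambda_\Pi$ as an arc from the class of $i$ to the class of $j$. This gives an oriented loopless multigraph with $s$ vertices and $\kappa(s-1)$ edges.

Among its subgraphs with $s'\ge2$ vertices and exactly $\kappa(s'-1)$ edges, choose $M$ with $s'$ minimal. Then $M$ is $\kappa$-edge-connected. Indeed, if a cut had fewer than $\kappa$ edges, then one of its sides, with $s''$ vertices say, would span more than $\kappa(s''-1)$ edges. This forces $s''\ge2$ and contradicts minimality.

Let $\Pi'$ arise from $\Pi$ by merging the classes that are vertices of $M$, and let $z\in\Lambda_{\Pi'}$. By Theorem~\ref{thm:tho}, we can reorient $M$ so that the outdegree of each class $I\in V(M)$ changes by $\sum_{i\in I}z_i$ modulo $2k-2$. Reversing an arc lowers the outdegree of its tail by one and raises that of its head by one. So the differences of the reversed switches sum to an element of $z+\Lambda_\Pi$, and a subfamily of $\mathcal S$ corrects this sum to $z$. Thus $\mathcal S$ and the $\kappa(s'-1)$ switches of $M$ show that $\Pi'$ is adjustable, a contradiction.
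\end{proof}

Take the paths of $\F_0$ and the first path $P$ of every switch $(P,P')$ from Claim~\ref{clm:all}. Cover each remaining vertex of $V_0$ by two arms, avoiding both paths of every switch. The result is a connected frame $\F$. By \eqref{eq:sum}, some set of switches has differences summing to $-\phi(\F)$. Replacing $P$ by $P'$ in these switches gives a connected frame of defect zero. Claim~\ref{clm:frame} completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proofs of Theorems \ref{thm:vt} and \ref{thm:reg}}\label{sec:app}

\subsection{Deducing connectivity}

\begin{proof}[Proof of Theorem \ref{thm:vt}]
Let $H$ be the $k$-graph. By Theorem~\ref{thm:main}, it suffices to show that $H-W$ is connected whenever $|W|$ is bounded in terms of $k$ and $\delta$. Let $\Gamma$ be the graph of pairs lying in at least $\delta n^{k-2}/2$ edges. Its minimum degree is at least $\delta n/2$, so it has a dominating set $X$ of size $O(\log n)$. The graph of all pairs covered by edges of $H$ is connected and contains $\Gamma$, so its diameter is at most $6/\delta$. Hence there is a set $T\supseteq X$ of size $O(\log n)$ such that $H[T]$ is connected.

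A uniformly random automorphism of $H$ sends each vertex to a uniformly random vertex. As $|T||W|<n$, some automorphism $g$ satisfies $g(T)\cap W=\emptyset$. Then $H[g(T)]$ is connected, and $g(X)$ dominates $\Gamma$. Every pair of $\Gamma$ outside $W$ lies in an edge avoiding $W$. Thus $H-W$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}\,{\rm(i)}]
Write $g(x)$ for the polynomial $\binom{x-1}{k-1}$. Suppose that $H$ is $D$-regular with $D\ge g(n/2)$ and has no loose Hamilton cycle. By Theorem~\ref{thm:main}, there is a partition $W,A,B$ of $V(H)$, with $w=|W|=O_k(1)$ and $A,B$ nonempty, such that every edge meeting both $A$ and $B$ also meets $W$. A vertex of $A$ shows that $D\le g(|A|)+wn^{k-2}$, and likewise for $B$. Hence $|A|$ and $|B|$ are $n/2+O_k(1)$. Summing the degrees over $A\cup B$ gives
\[
D(n-w)\le|A|\,g(|A|)+|B|\,g(|B|)+(k-1)wD.
\]
The derivative of $xg(x)$ is $kg(x)+O(x^{k-2})$. Expanding around $n/2$, we get
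\[
D(n-kw)\le(n-kw)\,g(n/2)+O_k(n^{k-2}).
\]
Therefore $D\le g(n/2)+O_k(n^{k-3})$.
\end{proof}

\subsection{The exact threshold for 3-graphs}
We now prove Theorem~\ref{thm:reg}(ii). Let $n=2m$, and suppose that $H$ is a $D$-regular 3-graph with $D>\binom{m-1}2$ and no loose Hamilton cycle. Apply Claim~\ref{clm:part} with $\delta=1/9$. By part (i) of that claim, $|V_i|\ge0.999m$ for all $i\in[r]$. Since $r=1$ gives a Hamilton cycle, we have $r=2$, and then $D\le\binom m2+\rho n^2\le0.51m^2$.

Let $A_0$, $B_0$ and $Z_0$ be the sets of vertices of types $\{1,1\}$, $\{2,2\}$ and $\{1,2\}$. Call a loose path \emph{short} if it has at most two edges and its ends lie in $A_0\cup B_0$. For any loose path with ends in $A_0\cup B_0$, put
\[
\chi(P)=(\text{number of ends of $P$ in $A_0$})-2|V(P)\cap A_0|\pmod 4.
\]

\begin{claim}\label{clm:chi}
There is no family of at most three disjoint short paths in which some value of $\chi$ is odd and the values sum to $2|A_0|$ modulo $4$.
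\end{claim}

\begin{proof}
Given such a family, extend every end in $V_0$ by an arm. This does not change $\chi$. Cover each remaining vertex $x\in V_0$ by two arms, taking both ends in $V_2$ if $x\in Z_0$. These new paths have $\chi=0$. We obtain a frame $\F$, which is connected because a path with odd $\chi$ joins $V_1$ to $V_2$. Moreover $\phi_1(\F)\equiv2|A_0|+\sum_P\chi(P)\equiv0$, and then $\phi_2(\F)\equiv0$ by \eqref{eq:sum}. Claim~\ref{clm:frame} gives a loose Hamilton cycle, a contradiction.
\end{proof}

An edge of $H[A_0\cup B_0]$ is \emph{crossing} if it meets both $A_0$ and $B_0$. A \emph{connector} is a crossing edge, or a path formed by two arms at a vertex of $Z_0$. By choosing its ends, we can give a connector an odd value of $\chi$, and we can also give it the value $2$.

\begin{claim}\label{clm:forb}
\begin{enumerate}[{\rm (a)}]
\item There are no three disjoint connectors.
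\item Let $g=\{w,a,b\}$ and $e$ be crossing edges with $a\in A_0$, $b\in B_0$ and $g\cap e=\{w\}$. Then every connector meets $g\cup e$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Give two of the connectors odd values. Omitting the third, or using it with value $2$, yields both even residues. This contradicts Claim~\ref{clm:chi}.

(b) We show that $g\cup e$ contains short paths with both odd values. This is clear if $|g\cap A_0|\ne|e\cap A_0|$. Otherwise $|(g\cup e)\cap A_0|=|g\cap A_0|+1$, and we use $g$ and the two-edge path formed by $g$ and $e$. A disjoint connector with an odd value would again yield both even residues.
\end{proof}

Call $z$ a \emph{hub} if $z\in Z_0$, or if $z$ lies in $20$ crossing edges that pairwise share only $z$. A hub lies in a connector avoiding any $19$ other vertices. Let $Z$ be the set of hubs, and put $q=|Z|$, $A=A_0\setminus Z$ and $B=B_0\setminus Z$. By symmetry, assume that $|A|\le|B|$. Let $\C$ be the family of crossing edges that avoid $Z$.

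By Claim~\ref{clm:forb}(a), $q\le2$ and every matching in $\C$ has at most $2-q$ edges. Take a maximal matching in $\C$. None of its vertices is a hub, so for each such vertex $x$ there are at most $38$ other vertices that together meet all edges of $\C$ at $x$. Hence there is a set $S$ of bounded size such that
\begin{equation}\label{eq:S}
|e\cap S|\ge2\quad\text{for every }e\in\C.
\end{equation}

\begin{claim}\label{clm:size}
We have $|A|\ge m-q$. If equality holds, then $Z_0=\emptyset$.
\end{claim}

\begin{proof}
For $z\in Z$ put $I_z=\sum_{v\in A}\deg(vz)$, so that $I_z\le2D\le1.02m^2$. If $z\in Z_0$, then at most $D/2+\rho n^2$ edges at $z$ have two vertices in $A$, because the type of $z$ is a most frequent multiset. In that case $I_z\le0.8m^2$. By \eqref{eq:S}, every $v\in A\setminus S$ satisfies
\[
D\le\binom{|A|-1}2+\binom{|S|}2+\sum_{z\in Z}\deg(vz).
\]
Also $|A|\ge0.999m-2$. So if $|A|\le m-j$ with $1\le j\le3$, then $\sum_zI_z\ge0.99jm^2$. This is impossible for $j=q+1$. For $j=q\ge1$ it forces $Z_0=\emptyset$, and for $q=0$ the set $Z_0$ is empty anyway.
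\end{proof}

\begin{claim}\label{clm:count}
Let $W,X,Y$ be a partition of $V(H)$ with $|W|=2$ and $|X|=|Y|=m-1$. Then at least $(2m-6)/3$ edges of $H-W$ meet both $X$ and $Y$.
\end{claim}

\begin{proof}
Let there be $l$ such edges. Summing the degrees over $X\cup Y$ gives
\[
(2m-2)D\le2(m-1)\binom{m-2}2+4D+3l=(2m-6)\binom{m-1}2+4D+3l.
\]
So $3l\ge(2m-6)\big(D-\binom{m-1}2\big)\ge2m-6$.
\end{proof}

We reach a contradiction for each value of $q$.

\smallskip
\noindent\textbf{Case 1.} $q=0$.

By Claim~\ref{clm:size}, $|A|=|B|=m$. Let $\M$ be the family of triples inside $A$ or inside $B$ that are not edges. For every vertex $v$,
\[
\deg_\C(v)-\deg_\M(v)=D-\binom{m-1}2\ge1.
\]
The middle expression does not depend on $v$. Give weight $-1$ to the vertices of $S$ and weight $2$ to all others, and take the weighted sum over $v$. The result is at least $2n-3|S|$. On the other hand, each edge of $\C$ has weight at most $0$ by \eqref{eq:S}, and each triple not contained in $S$ has weight at least $0$. So the sum is at most $3\binom{|S|}3$, a contradiction.

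\smallskip
\noindent\textbf{Case 2.} $q=2$.

Now $\C$ is empty. Claim~\ref{clm:count} rules out $|A|=m-1$, so $|A|=m-2$ and $Z_0=\emptyset$. As $|A\cup Z|=m$, a vertex $a\in A$ lies in an edge $g$ meeting $B$. This edge has the form $\{z,a,b\}$ with $z\in Z$ and $b\in B$. Let $z'$ be the other hub. Choose a crossing edge $e\ni z$ avoiding $a$, $b$ and $z'$, and then a connector at $z'$ avoiding $g\cup e$. This contradicts Claim~\ref{clm:forb}(b).

\smallskip
\noindent\textbf{Case 3.} $q=1$.

Let $Z=\{z\}$. Now $|A|=m-1$, $|B|=m$, $z\notin Z_0$, and any two edges of $\C$ intersect. Fix $a\in A\setminus S$. As $|A\cup Z|=m$, there is an edge $g=\{w,a,b\}$ with $b\in B$. By Claim~\ref{clm:count} with $W=\{z,b\}$, at least $(2m-6)/3$ edges of $\C$ avoid $b$. By \eqref{eq:S}, only boundedly many of them contain $a$. So some $e\in\C$ avoids both $a$ and $b$.

If $w=z$, choose a crossing edge $e'\ni z$ avoiding $e$, $a$ and $b$. Then $e$ is a connector disjoint from $g\cup e'$. If $w\ne z$, then $g\in\C$, so $g\cap e=\{w\}$, and some connector at $z$ avoids $g\cup e$. Both possibilities contradict Claim~\ref{clm:forb}(b). This completes the proof of Theorem~\ref{thm:reg}. \qed

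\section{Concluding remarks}\label{sec:CR}
Theorem~\ref{thm:main} and Proposition~\ref{prop:ex} determine the required connectivity only up to a factor depending on $k$. Our proof gives $C_k=O(k^3)$, and we do not know the best constant even for $k=3$. For $k\ge4$, we have not determined the term of order $n^{k-3}$ in Theorem~\ref{thm:reg}(i).

All our results assume that $D=\Omega(n^{k-1})$. It would be interesting to know how far Theorems~\ref{thm:main} and~\ref{thm:vt} extend to sparser hypergraphs. The count in Section~\ref{sec:build} is linear in the number of parts, however many there are. What is missing is a sparse replacement for Claim~\ref{clm:part} and Theorem~\ref{thm:exp}, together with a way to handle the exceptional vertices.

\end{document}
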